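# The generic dimension of planar $C^r$ splines in degree greater than $13r/6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every triangulation of a disk with generic vertices, the space of $C^r$ splines of degree $d>13r/6$ has the dimension given by Schumaker's lower bound. For $r\ge3$ this was known only for $d\ge 3r+1$. The result proves the generic form of the "$2r+1$ conjecture" for $r=3,4,5,7$, and it is sharp for $r=3$. We also determine, in every degree, the dimension of splines on an arbitrary graph labeled by arbitrary powers of generic binary linear forms. This extends the theorem of Nazir, Schilling and Tymoczko on $C^1$ quadratic splines on planar graphs.

## 1. Introduction

Nazir, Schilling and Tymoczko [NST] compute the dimension of quadratic splines on a planar graph in which any two faces share at most one edge. The edges are labeled $(x+a_ey)^2$ with generic $a_e$. Their motivation is the classical problem on triangulations, where the slopes are in general not independent, since they are determined by the vertices. We treat all orders of smoothness, both for generic vertices (Theorem A) and for generic labels (Theorem B).

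Let $\Delta$ be a triangulation of a polygonal disk, with interior vertices $V^\circ$ and interior edges $E^\circ$. Let $S^r_d(\Delta)$ be the space of $C^r$ functions that are polynomials of degree at most $d$ on each triangle. If the edges at $v$ have $k_v$ distinct slopes, Schumaker's lower bound [Sc] for $d>r$ is

$$
\dim S^r_d(\Delta)\ \ge\ L^r_d(\Delta):=\binom{d+2}2+\binom{d-r+1}2|E^\circ|-\sum_{v\in V^\circ}\sum_{j=r+1}^d\min\{j+1,\ k_v(j-r)\}.
$$

### Previous results

- Equality holds on all triangulations for $d\ge3r+2$ (Hong [Ho]). For $d=3r+1$ it was proved generically by Alfeld and Schumaker [AS], and recently on all triangulations by Wu and Deng [WD2].
- For $r=1$, equality holds generically for $d\ge2$ (Billera [Bi], Whiteley [W2]).
- For $r=2$, equality holds generically for $d\ge5$, and this is sharp (Wu and Deng [WD1]).
- Schenck and Stiller conjectured equality for all $d\ge2r+1$. This fails in special position [YS, ZDW], and failures occur up to $d=(22r+7)/10$ [SSY]. The conjecture has remained open for generic triangulations [YS, DV].

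For $r\ge3$, the best range known to us in which equality holds on all generic triangulations is $d\ge 3r+1$.

### New results

Put
$$d_0(r)=r+1+\lfloor r/2\rfloor+\lfloor 2r/3\rfloor .$$

**Theorem A.** *Let $r\ge1$. For every combinatorial triangulation of a disk there is a nonzero integer polynomial $P$ in the vertex coordinates such that every realization $\Delta$ with $P\neq0$ satisfies*
$$\dim S^r_d(\Delta)=L^r_d(\Delta)\qquad\text{for all } d\ge d_0(r),$$
*with $k_v$ equal to the degree of $v$. In particular, this holds for all $d>13r/6$.*

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| previously known for $d\ge$ | 2 | 5 | 10 | 13 | 16 | 19 | 22 | 25 | 28 | 31 |
| Theorem A, $d\ge$ | 2 | 5 | 7 | 9 | 11 | 14 | 15 | 18 | 20 | 22 |

Theorem A recovers the known cases $r=1,2$ and is new for every $r\ge3$. It settles the generic $2r+1$ conjecture for $r=3,4,5,7$, but not for $r=6$ or $r\ge8$. Since $13/6<22/10$, genericity cannot be dropped. In Section 5 we show that $d_0(3)=7$ is optimal and that $13/6$ cannot be replaced by a constant below $1.887$.

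Now let $G=(V,E)$ be a finite multigraph with edge labels $(x+a_ey)^{m_e}$, where $a_e\in\mathbb C$ and $m_e\ge1$. Let $\mathrm{Spl}_d(G)$ be the space of tuples $(f_v)_{v\in V}$ of complex binary forms of degree $d$ such that the label of each edge $uv$ divides $f_u-f_v$. For a partition $\mathcal P$ of $V$, let $m(\mathcal P)$ be the sum of $m_e$ over the edges joining different parts.

**Theorem B.** *For all $G$, $(m_e)$ and $d\ge0$, and all $(a_e)$ in a nonempty Zariski open set,*
$$\dim\mathrm{Spl}_d(G)=\max_{\mathcal P}\ \bigl\{(d+1)|\mathcal P|-m(\mathcal P)\bigr\}.$$

The main theorem of [NST] concerns $d=m_e=2$ and a class of planar graphs. We deduce it in Section 6.

### Method

Theorem A is proved by edge contraction, following Whiteley's vertex splitting argument for $r=1$ [W2]. As in Schnyder's work [Sn], we always contract toward one outer vertex $u$. For $r>1$, the ranks of the local systems at the vertices change under contraction. We handle this in three ways:

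1. We strengthen the induction hypothesis by imposing vanishing of order about $5r/3$ at $u$.
2. We compute what survives when two edges become collinear (Lemma 2).
3. We reinsert a vertex in two stages, first along an edge of the contracted graph and then off it.

## 2. Binary forms and colliding lines

Throughout Sections 2–4, fix $r\ge1$ and put
$$h=\lfloor r/2\rfloor,\qquad g=\lfloor 2r/3\rfloor,\qquad \tau=r+1+g,\qquad d=\tau+h=d_0(r).$$
Note that $h\le g$. Write $t_+=\max(t,0)$.

Let $S$ be the space of real ternary forms of degree $d$. Points and lines lie in $\mathbb{RP}^2$. We identify a line with a linear form defining it, and write $pq$ for the line through $p$ and $q$. Set
$$J(\ell)=\{f\in S:\ \ell^{r+1}\text{ divides } f\},\qquad M(q)=\{f\in S:\ f\text{ vanishes to order at least }\tau\text{ at }q\}.$$

*Coordinates at $q$* are a basis $x,y,z$ of linear forms with $x(q)=y(q)=0$. Setting $z=1$ gives $S=\bigoplus_{j\le d}H_j$, where $H_j$ is the space of forms of degree $j$ in $x,y$. If $q\in\ell$, then $J(\ell)$ is graded for this decomposition.

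The following lemma is classical [Sc, GS]. We include the proof because we reuse it.

**Lemma 1.** *Let $\ell_1,\dots,\ell_k$ be pairwise nonproportional linear forms in $x,y$. The degree $j$ part of the ideal $(\ell_1^{i_1},\dots,\ell_k^{i_k})$ has dimension*
$$\min\Bigl\{j+1,\ \sum_t(j+1-i_t)_+\Bigr\}.$$
*In particular, for $k=3$ it is all of $H_j$ if $i_1+i_2+i_3\le 2j+2$.*

*Proof.* Let $x,y$ act as $\partial_\xi,\partial_\eta$. This identifies $H_j^*$ with the forms of degree $j$ in $\xi,\eta$. Let $\ell^\perp$ be a nonzero linear form killed by $\ell$. The annihilator of $(\ell^i)_j$ consists of the multiples of $(\ell^\perp)^{(j+1-i)_+}$. So the annihilator of the sum consists of the multiples of $\prod_t(\ell_t^\perp)^{(j+1-i_t)_+}$. ∎

Thus, for distinct concurrent lines, $\dim\sum_{t=1}^kJ(\ell_t)$ depends only on $k$.

### Limits

For subspaces $X_n$ of a fixed finite-dimensional space, let $\lim X_n$ be the subspace of all limits of convergent sequences $f_n\in X_n$. Linear independence is an open condition, which gives the following principle.

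> **(L)** If $X_n\subseteq Y_n$, $\dim Y_n=\dim Y$ and $Y\subseteq\lim X_n$, then $X_n=Y_n$ for all large $n$.

### The spaces $W_k$

For $k\in\{3,4\}$ and integers $\alpha\ge0$, put
$$e_k(\alpha)=\left\lfloor\frac{r+1-(k-1)\alpha}{k}\right\rfloor_+ .$$
We have $0\le e_k(\alpha)-e_k(\alpha+1)\le1$, $e_4\le e_3$ and $e_3(h)=0$. Hence
$$e_4(\alpha)\le e_3(\alpha)\le(h-\alpha)_+ .\tag{1}$$

Given $q\in\ell$, choose coordinates at $q$ with $y=\ell$, and define
$$W_k(\ell,q)=\operatorname{span}\{y^ix^\alpha z^{d-i-\alpha}:\ i\ge r+1+e_k(\alpha)\}\ \subseteq\ J(\ell).$$
This set of monomials is closed under replacing a factor $z$ by $x$ or $y$, and a factor $x$ by $y$. So $W_k(\ell,q)$ does not depend on the choice of $x$ and $z$. In the same coordinates,
$$J(\ell)\cap M(q)=\operatorname{span}\{y^ix^\alpha z^{d-i-\alpha}:\ i\ge r+1+(g-\alpha)_+\}.\tag{2}$$
Both spaces vary continuously with the flag $(\ell,q)$. By (1),
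$$J(\ell)\cap M(q)\subseteq W_3(\ell,q).\tag{3}$$

**Lemma 2 (collision).** *Let $k\in\{3,4\}$, and let $\ell_{0,n},\dots,\ell_{k,n}$ be distinct lines through a point $q_n$. Suppose that $q_n\to q$, that $\ell_{0,n}$ and $\ell_{1,n}$ both tend to $\ell$, and that each of the other lines tends to a line different from $\ell$. Then*
$$W_k(\ell,q)\ \subseteq\ \lim\Bigl(J(\ell_{0,n})\cap\sum_{t=1}^kJ(\ell_{t,n})\Bigr).$$

*Proof.* After applying linear transformations that tend to the identity, we may assume $q_n=q$ and $\ell_{1,n}=\ell=y$. Then $\ell_{0,n}=y+\varepsilon x$ with $0\ne\varepsilon=\varepsilon_n\to0$. For $t\ge2$ we have $\ell_{t,n}=x+c_{t,n}y$ with $c_{t,n}$ bounded.

Set $z=1$ and fix a monomial $y^ix^\alpha$ of $W_k(\ell,q)$. Put
$$j=i+\alpha,\qquad \nu=j+1-k(j-r).$$
The definition of $e_k$ gives $k(i-r)\ge r+2-(k-1)\alpha$, which is equivalent to
$$i\ge r+1+\nu.\tag{4}$$

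If $\nu\le0$, the sum contains $H_j$ by Lemma 1, and we use the sequence $(y+\varepsilon x)^ix^\alpha$.

Suppose $\nu>0$, and substitute $y=\varepsilon Y$. The degree $j$ part of the sum becomes
$$A_n=\bigl(Y^{r+1},\ (x+\varepsilon c_{2,n}Y)^{r+1},\ \dots,\ (x+\varepsilon c_{k,n}Y)^{r+1}\bigr)_j .$$
Let $\xi,\eta$ be dual to $x,Y$. The annihilator of $A_n$ consists of the multiples of
$$\xi^{j-r}\prod_{t\ge2}(\eta-\varepsilon c_{t,n}\xi)^{j-r},$$
and this form tends to $\xi^{j-r}\eta^{(k-1)(j-r)}$. So $A_n$ converges in the Grassmannian to
$$A=\operatorname{span}\{Y^mx^{j-m}:\ m<(k-1)(j-r)\ \text{ or }\ m>r\}.$$
Exactly $\nu$ exponents $m$ are omitted, and all of them are at most $r$.

Let $C$ be the span of the $\nu$ forms $(x+Y)^mx^{j-m}$ with $r+1\le m\le r+\nu$. We claim that $A\cap C=0$. At $x=1$, an element of $A\cap C$ is a polynomial in $Y$ of degree at most $r+\nu$ with at most $r+1$ nonzero terms. It vanishes to order at least $r+1$ at $Y=-1$. Applying $(Y\,d/dY)^s$ for $0\le s\le r$ and evaluating at $-1$ gives a Vandermonde system for its coefficients. So the polynomial is zero.

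Therefore $C$ is complementary to $A_n$ for large $n$, with bounded projections. There are thus bounded scalars $\lambda_{m,n}$ with
$$(x+Y)^ix^\alpha-\sum_{m=r+1}^{r+\nu}\lambda_{m,n}(x+Y)^mx^{j-m}\in A_n .$$
Multiply by $\varepsilon^i$ and return to the variable $y$. The form
$$(y+\varepsilon x)^ix^\alpha-\sum_{m=r+1}^{r+\nu}\varepsilon^{\,i-m}\lambda_{m,n}(y+\varepsilon x)^mx^{j-m}$$
lies in the required intersection. By (4), it tends to $y^ix^\alpha$. ∎

## 3. Three spanning identities

Put $\omega=r+1+e_3(0)$. For $r=3m,\ 3m+1,\ 3m+2$, the pair $(\omega,\,2g+2)$ equals $(4m+1,4m+2)$, $(4m+2,4m+2)$, $(4m+4,4m+4)$ respectively. Hence
$$\omega\le 2g+2.\tag{5}$$
For $q\in\ell$, let $N(\ell,q)$ be the space of multiples of $\ell^\omega$ in $M(q)$. Note that $N(\ell,q)\subseteq W_3(\ell,p)$ for *every* $p\in\ell$.

**Lemma 3.**

**(a)** *If $p\ne u$, then*
$$W_3(pu,p)+\bigl(J(pu)\cap M(u)\bigr)=J(pu).$$

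**(b)** *If $p\notin\{a,b\}$ and $pa,pb,\ell$ are distinct lines through $p$, then*
$$M(p)=\bigl(W_3(pa,a)\cap M(p)\bigr)+\bigl(W_3(pb,b)\cap M(p)\bigr)+N(\ell,p).$$
*In particular, $M(p)\subseteq J(pa)+J(pb)+W_3(\ell,p)$.*

**(c)** *If $p\notin\{a,b,u\}$ and the lines $pa,pb,pu$ are distinct, then*
$$W_3(pa,a)+W_4(pb,b)+\bigl(J(pu)\cap M(u)\bigr)=J(pa)+J(pb)+J(pu).$$

*Proof.* (a) Take coordinates at $p$ with $y=pu$ and $z(u)=0$. Consider a monomial $y^ix^\alpha z^{d-i-\alpha}$ with $i\ge r+1$. If $\alpha\ge h$, it lies in $W_3(pu,p)$ by (1). Otherwise its order at $u$ is $d-\alpha\ge\tau$.

(b) Take the coordinates $x=pa$, $y=pb$, $z=ab$ at $p$. The form $z$ vanishes at both $a$ and $b$. So $W_3(pa,a)$ and $W_3(pb,b)$ are graded, and their degree $j$ parts are the multiples of $x^{r+1+e_3(d-j)}$ and of $y^{r+1+e_3(d-j)}$ respectively.

Let $\tau\le j\le d$. By (1), $e_3(d-j)\le j-\tau$. With (5) this gives
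$$2\bigl(r+1+e_3(d-j)\bigr)+\omega\ \le\ 2j-2g+\omega\ \le\ 2j+2 .$$
By Lemma 1, the three summands span $H_j$.

(c) The left side is contained in the right side, which is graded at $p$. So it suffices to show that, in each degree $j$, the lowest-order terms at $p$ of elements of the left side span the degree $j$ part of the right side.

Put $\alpha=d-j$. In the definition of $W_3(pa,a)$, choose $z$ to vanish at $p$. Then $x(p)\ne0$, and the lowest-order term of $y^ix^\alpha z^{j-i}$ at $p$ is a nonzero multiple of $y^iz^{j-i}$. Argue in the same way for the other two summands, using (2) for the last. The lowest-order terms of degree $j$ then include all multiples of $(pa)^{i_1}$, $(pb)^{i_2}$ and $(pu)^{i_3}$, where
$$i_1=r+1+e_3(\alpha),\qquad i_2=r+1+e_4(\alpha),\qquad i_3=r+1+(g-\alpha)_+ .$$

If $\alpha\ge g$, all three exponents equal $r+1$ and we are done. For $\alpha<g$ we claim that
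$$e_3(\alpha)+e_4(\alpha)+\alpha\le g.\tag{6}$$
If $e_4(\alpha)=0$, this follows from (1). Otherwise $r\ge3$, and the left side of (6) is at most
$$\frac{r+1-2\alpha}3+\frac{r+1-3\alpha}4+\alpha\ \le\ \frac{7(r+1)}{12}\ <\ g+1 .$$
For $r=3$ the last inequality reads $7/3<3$. For $r\ge4$ it follows from $g+1\ge(2r+1)/3$. This proves (6).

By (6) and $r+1\le 2h+2$,
$$i_1+i_2+i_3\ \le\ 3(r+1)+2g-2\alpha\ \le\ 2(d-\alpha)+2=2j+2 .$$
Lemma 1 finishes the proof. ∎

## 4. The induction

Let $T$ be a simple plane graph all of whose faces, including the outer face, are triangles. Let $u$ be one of its three outer vertices, and let $I$ be its set of inner vertices.

For a vertex $s$ and $f\in S$, let $[s]f\in S^I$ be the vector with entry $f$ at $s$ and zeros elsewhere. If $s$ is outer, put $[s]f=0$. For an edge $st$ and a subspace $X\subseteq S$, put
$$[st]X=\{[s]f-[t]f:\ f\in X\}.$$
Brackets always refer to abstract vertices, regardless of their positions.

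A *placement* of $T$ assigns points of $\mathbb{RP}^2$ to the vertices, with no three collinear. It need not be an embedding. Given a placement, we identify vertices with their points and put
$$J_s=\sum_{t\sim s}J(st),\qquad D(st)=\begin{cases}J(st)\cap M(u)&\text{if }u\in\{s,t\},\\ J(st)&\text{otherwise.}\end{cases}$$
Then
$$R(T):=\sum_{\text{edges }st}[st]D(st)\ \subseteq\ \bigoplus_{s\in I}[s]J_s .$$
Call the placement *good* if equality holds.

**Proposition 4.** *Every pair $(T,u)$ has a good placement.*

*Proof.* We use induction on $|I|$. The case $I=\emptyset$ is trivial.

### Choice of an edge

Let $s_0,\dots,s_m$ be the neighbors of $u$ in order, where $s_0$ and $s_m$ are outer. Since $I\neq\emptyset$, we have $m\ge2$. Among the edges $s_is_j$ with $j-i\ge2$, of which $s_0s_m$ is one, choose one with $j-i$ minimal. Put $v=s_{i+1}$.

By planarity and minimality, $u$ and $v$ have exactly two common neighbors, $a$ and $b$. List the neighbors of $v$ cyclically as
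$$u,\ a,\ w_1,\dots,w_c,\ b\qquad(c\ge0).$$
No $w_i$ is adjacent to $u$. Deleting $v$ and adding the edges $uw_i$ gives a simple triangulation $T'$ with the same outer face. Fix a good placement of $(T',u)$. We must find a position $p$ for $v$.

### A reduction

Call $p$ *free* if it lies on no line through two points of $T'$. Free points are dense, and each gives a placement of $T$.

Put $v$ at a point $p$, not necessarily free. For $s\in I\setminus\{v\}$, let $K_s(p)$ be the sum of the spaces $J(e)$ over the edges $e$ of $T$ at $s$ other than $va$ and $vb$. Only the spaces $K_{w_i}(p)$ depend on $p$, so we drop $p$ from the others. The induction hypothesis says that
$$R(T')=\bigoplus_{s\in I\setminus\{v\}}[s]K_s(u).\tag{7}$$
Also put
$$K_v(p)=J(pa)+J(pb)+J(pu),\qquad K(p)=\bigoplus_{s\in I}[s]K_s(p).$$

*It suffices to find a free $p$ with $K(p)\subseteq R(T)$.* Indeed, $R(T)$ then contains $[v]J(pa)$ and $[va]J(pa)$, hence $[a]J(pa)$. The same holds for $b$. It also contains $[w_i]J(pw_i)$ and $[vw_i]J(pw_i)$, hence $[v]J(pw_i)$. Together with $K(p)$, these spaces span $\bigoplus_s[s]J_s$.

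Finally, put $B_a(p)=J(pa)\cap K_a$ if $a$ is inner, and $B_a(p)=J(pa)$ if $a$ is outer. Define $B_b(p)$ in the same way.

### Case 1: $c=0$

Here $a$ and $b$ are adjacent. They cannot both be inner vertices of degree $3$ in $T'$. That would force $T'$ to be the complete graph on four vertices, which has only one inner vertex. By symmetry, assume that $b$ is outer or has degree at least $4$ in $T'$.

Choose a line $\ell_a$ through $a$ that misses $b$ and $u$. If $a$ is inner, take it to be the line of an edge of $T'$ at $a$; this is possible because $a$ has degree at least $3$. Choose $\ell_b$ through $b$ in the same way, missing $a$ and $u$. Let $q=\ell_a\cap\ell_b$. Then $q\notin\{a,b,u\}$, and the lines $qa=\ell_a$, $qb=\ell_b$ and $qu$ are distinct.

Take free points $p_n\to q$. Lemma 2, applied at $a$ with three edges of $T'$ and at $b$ with four, gives
$$W_3(qa,a)\subseteq\lim B_a(p_n),\qquad W_4(qb,b)\subseteq\lim B_b(p_n).$$
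At an outer vertex the corresponding inclusion is immediate. By Lemma 3(c), Lemma 1 and (L), for large $n$ we have
$$B_a(p_n)+B_b(p_n)+\bigl(J(p_nu)\cap M(u)\bigr)=K_v(p_n).$$

Put $v$ at such a point $p_n$. Since $T'\subseteq T$, the space $R(T)$ contains the space (7). It therefore contains $[v]B_a(p_n)$ and $[v]B_b(p_n)$. The edge $vu$ supplies the third summand. Hence $K(p_n)\subseteq R(T)$.

### Case 2: $c\ge1$

Let $\ell$ be the line $uw_1$.

**Step 1: move $v$ from $u$ along $\ell$.** For $p\in\ell$ near $u$, including $p=u$, put
$$A(p)=J(pa)+J(pb)+W_3(\ell,p),\qquad Y(p)=[v]A(p)\oplus\bigoplus_{s\in I\setminus\{v\}}[s]K_s(p).$$
In the affine chart whose line at infinity is $ab$, the space $A(p)$ is a translate of $A(u)$. The lines defining $K_{w_i}(p)$ are distinct for $p$ near $u$. So Lemma 1 gives $\dim Y(p)=\dim Y(u)$.

For $p\ne u$ define
$$
\begin{aligned}
X(p)={}&\sum_{e\not\ni v}[e]D(e)+[va]B_a(p)+[vb]B_b(p)+[v]N(\ell,u)\\
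&+[vw_1]W_3(\ell,p)+\sum_{i\ge2}[vw_i]\bigl(J(pw_i)\cap M(p)\bigr),
\end{aligned}
$$
where the first sum runs over the edges of $T$ not containing $v$. Then $X(p)\subseteq Y(p)$, because $N(\ell,u)\subseteq W_3(\ell,p)$, and because $M(p)\subseteq A(p)$ by Lemma 3(b).

Let $p_n\to u$ in $\ell\setminus\{u\}$, and put $X=\lim X(p_n)$. The space $X$ contains:

- $[e]D(e)$ for every edge $e\not\ni v$, and $[v]N(\ell,u)$;
- $[va]W_3(ua,a)$ and $[vb]W_3(ub,b)$, by Lemma 2, since the lines $p_na$ and $p_nb$ tend to the edges $ua$ and $ub$ (at an outer vertex this is immediate);
- $[vw_1]W_3(\ell,u)$;
- $[vw_i]\bigl(J(uw_i)\cap M(u)\bigr)$ for every $i\ge1$, where for $i=1$ we use (3).

We show that $Y(u)\subseteq X$ in three steps.

*(i)* The edge $au$ gives $[a]\bigl(J(ua)\cap M(u)\bigr)\subseteq X$. Using this to cancel the entry at $a$, we get $[v]\bigl(W_3(ua,a)\cap M(u)\bigr)\subseteq X$. The same holds for $b$. Lemma 3(b) now gives $[v]M(u)\subseteq X$.

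*(ii)* Using (i) to cancel the entry at $v$, we get $[w_i]\bigl(J(uw_i)\cap M(u)\bigr)\subseteq X$ for every $i$. These are the contributions of the edges $uw_i$ to $R(T')$. All other edges of $T'$ are edges of $T$ not containing $v$. So $R(T')\subseteq X$.

*(iii)* By (7), we can now cancel the entries at $a$, $b$ and $w_1$. Hence $X$ contains $[v]W_3(ua,a)$, $[v]W_3(ub,b)$ and $[v]W_3(\ell,u)$. By (i) and Lemma 3(a), it contains $[v]J(ua)$ and $[v]J(ub)$. Thus $[v]A(u)\subseteq X$.

So $Y(u)\subseteq X$. By (L), there is a point $q\in\ell\setminus\{u\}$ with
$$X(q)=Y(q).$$
We take $q$ close enough to $u$ that $\ell$ is the only line through two points of $T'$ that contains $q$. By Lemma 3(a),
$$X(q)+[v]\bigl(J(\ell)\cap M(u)\bigr)=K(q).\tag{8}$$

**Step 2: move $v$ off $\ell$.** For free $p$ define
$$
\begin{aligned}
Z(p)={}&\sum_{e\not\ni v}[e]D(e)+[va]B_a(p)+[vb]B_b(p)+[v]\bigl(J(pu)\cap M(u)\bigr)\\
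&+\sum_{i\ge1}[vw_i]\bigl(J(pw_i)\cap K_v(p)\bigr).
\end{aligned}
$$
With $v$ at $p$, we have $Z(p)\subseteq R(T)\cap K(p)$.

Take free points $q_n\to q$. We check that $\lim Z(q_n)$ contains every summand on the left of (8).

- The terms $[e]D(e)$ are constant.
- $B_a(q_n)\to B_a(q)$. This is clear if $a$ is outer. If $a$ is inner, then $qa$ is not the line of an edge of $T'$ at $a$. By Lemma 1, $J(pa)+K_a$ has constant dimension for $p$ near $q$. So $J(pa)\cap K_a$ has constant dimension and varies continuously. The same holds for $b$.
- $J(q_nu)\cap M(u)$ tends to $J(\ell)\cap M(u)$, which contains $N(\ell,u)$.
- For $i\ge2$, Lemma 3(b) shows that $J(q_nw_i)\cap K_v(q_n)$ contains $J(q_nw_i)\cap M(q_n)$. The latter tends to $J(qw_i)\cap M(q)$.
- For $i=1$, apply Lemma 2 to the lines $q_nw_1,\ q_nu,\ q_na,\ q_nb$. It gives $W_3(\ell,q)\subseteq\lim\bigl(J(q_nw_1)\cap K_v(q_n)\bigr)$.

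Hence $K(q)\subseteq\lim Z(q_n)$. For each $s$, the lines defining $K_s(q)$ are distinct, so $\dim K(q)=\dim K(q_n)$ by Lemma 1. By (L), for large $n$ we have $K(q_n)=Z(q_n)\subseteq R(T)$. ∎

## 5. Proof of Theorem A, and lower bounds

*Proof of Theorem A.* Given affine positions for the vertices, let $\ell_e$ be the linear form of the edge $e$. It is a determinant, so its coefficients are integer polynomials in the coordinates. Orient the edges and consider the map
$$\Gamma_d:\ \bigoplus_{e\in E^\circ}\mathbb R[x,y,z]_{d-r-1}\longrightarrow\bigoplus_{v\in V^\circ}\mathbb R[x,y,z]_d,\qquad (c_e)\longmapsto\Bigl(\sum_{e\ni v}\pm\, c_e\ell_e^{r+1}\Bigr)_v ,$$
where the signs are the incidence signs. For a triangulated disk $\Delta$, the kernel of $\Gamma_d$ is the space of splines modulo global polynomials [CW, Bi]. Thus
$$\dim S^r_d(\Delta)=\binom{d+2}2+\binom{d-r+1}2|E^\circ|-\operatorname{rank}\Gamma_d.\tag{9}$$

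Let $\mathcal J_v$ be the ideal generated by the forms $\ell_e^{r+1}$ with $e\ni v$. By Lemma 1 and (9), we have $\dim S^r_d(\Delta)=L^r_d(\Delta)$ exactly when $\Gamma_d$ maps onto $\bigoplus_v(\mathcal J_v)_d$.

Join a new vertex $u$ to all boundary vertices of the given combinatorial disk, and choose a face containing $u$ as the outer face. This gives a triangulation $T$ as in Section 4. Every $v\in V^\circ$ is an inner vertex of $T$, with the same incident edges as before.

Take a good placement of $(T,u)$ and move it into the affine plane by a projective transformation. Projecting $R(T)$ to the coordinates in $V^\circ$ shows that, at this placement, $\Gamma_{d_0}$ has rank
$$\rho=\sum_{v\in V^\circ}\sum_{j=r+1}^{d_0}\min\{j+1,\ \deg(v)(j-r)\}.$$
So some $\rho\times\rho$ minor of $\Gamma_{d_0}$ is a nonzero integer polynomial in the coordinates. Let $P$ be its product with the collinearity determinants of all triples of vertices.

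Suppose $P\ne0$. Then $k_v=\deg v$ for all $v\in V^\circ$, and $\Gamma_{d_0}$ maps onto $\bigoplus_v(\mathcal J_v)_{d_0}$. The images of the maps $\Gamma_d$ form a graded submodule of $\bigoplus_v\mathcal J_v$, and the latter module is generated in degree $r+1\le d_0$. Hence $\Gamma_d$ maps onto $\bigoplus_v(\mathcal J_v)_d$ for every $d\ge d_0$. ∎

**Proposition 5.** *The value $d_0(3)=7$ is optimal. The constant $13/6$ in Theorem A cannot be replaced by a constant smaller than $\frac32+\sqrt{3/20}=1.887\ldots$*

*Proof.* Let $r=3$ and $d=6$. A triangle split into three at an interior point has $L^3_6=28+18-16=30$. Refine one of the three small triangles by inserting the graph of the icosahedron, with that triangle as its outer face. All interior vertices now have degree at least $5$, and $|E^\circ|=3|V^\circ|$. So generically
$$L^3_6=28+6|E^\circ|-18|V^\circ|=28.$$
Refinement cannot decrease the dimension, which is therefore at least $30$.

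For the second claim, take generic perturbations of large hexagonal pieces of the triangular lattice. Every interior vertex has degree $6$, and $|E^\circ|/|V^\circ|\to3$. Since $\dim S^r_d\ge\binom{d+2}2$, equality with $L^r_d$ on all these pieces requires
$$3\binom{d-r+1}2\ \ge\ \sum_{j=r+1}^d\min\{j+1,\ 6(j-r)\}.$$
Let $r\to\infty$ with $d/r\to\delta\ge\frac32$. The inequality becomes $\frac32(\delta-1)^2\ge\frac12\delta^2-\frac35$, that is, $(\delta-\frac32)^2\ge\frac3{20}$. ∎

## 6. Proof of Theorem B

We use the following theorem of Edmonds and Nash-Williams [Sr, Chapter 51]. In a multigraph on $V$, the largest number of edges in a union of $k$ forests is
$$\min_{\mathcal P}\ \bigl\{|\partial\mathcal P|+k(|V|-|\mathcal P|)\bigr\},$$
where $\partial\mathcal P$ is the set of edges joining different parts. Specializing a matrix to a union of forests is a technique from rigidity theory [W1]. We combine it with a Wronskian argument.

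*Proof of Theorem B.* Let $\mu$ be the maximum in the statement, and set $y=1$. The condition on an edge $e=uv$ says that $f_u-f_v\in\mathbb C[x]_{\le d}$ vanishes to order at least $m_e$ at $-a_e$.

The tuples that are constant on each part of $\mathcal P$ form a space of dimension $(d+1)|\mathcal P|$. The edges impose at most $m(\mathcal P)$ conditions on this space. So $\dim\mathrm{Spl}_d(G)\ge\mu$ for all $(a_e)$. By semicontinuity, it remains to find one choice of $(a_e)$ with $\dim\mathrm{Spl}_d(G)\le\mu$.

Replace each edge $e$ by $m_e$ parallel copies. By the quoted theorem, there are disjoint forests $F_0,\dots,F_d$ with $(d+1)|V|-\mu$ edges in total. For each copy of an edge $uv$ in $F_i$, require the coefficient of $x^i$ in $f_u-f_v$ to vanish. These conditions are independent, because each $F_i$ is a forest. So their solution space has dimension $\mu$. Each edge $e=uv$ of $G$ contributes at most $m_e$ of the conditions, all of them linear in $f_u-f_v$.

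Now process the edges of $G$ one at a time. For $e=uv$, let $X$ be the solution space of the current conditions on all other edges. Put
$$U=\{f_u-f_v:\ f\in X\},\qquad n=\dim U.$$
The current conditions on $e$ cut out a subspace of $X$ of codimension at most $\min(m_e,n)$.

The Wronskian of a basis of $U$ is a nonzero polynomial. Choose $a_e$ so that it does not vanish at $-a_e$; if $n=0$, choose $a_e$ arbitrarily. The derivatives of orders $0,\dots,n-1$ at $-a_e$ are then independent functionals on $U$. So the spline condition on $e$ cuts out a subspace of $X$ of codimension exactly $\min(m_e,n)$.

Replace the current conditions on $e$ by the spline condition. The dimension of the solution space does not increase. After all edges are processed, the solution space is $\mathrm{Spl}_d(G)$, and its dimension is at most $\mu$. ∎

### Recovering the theorem of [NST]

Let $G$ be a connected plane graph with $e$ edges and $f$ bounded faces, each bounded by a cycle. Assume that any two bounded faces share at most one edge, and that any $k$ bounded faces together have at least $3k$ edges. These conditions hold under the hypotheses of the main theorem of [NST]. That theorem states that for $d=m_e=2$ and generic labels, the dimension modulo constant splines is $e-3f$. Equivalently, $\dim\mathrm{Spl}_2(G)=3+e-3f$.

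In Theorem B it suffices to consider partitions into connected parts. Let $H$ be the set of edges inside the parts, and let $c$ be the number of bounded faces of $(V,H)$. Euler's formula gives
$$3|\mathcal P|-m(\mathcal P)=(3+e-3f)+(3c-|H|).$$

Suppose the $i$th bounded face of $(V,H)$ contains $k_i$ faces of $G$. The edges of $G$ inside it are dual to the edges of a simple planar graph on $k_i$ vertices, so there are at most $3k_i-3$ of them. Hence
$$3\sum_i k_i\ \le\ |H|+\sum_i(3k_i-3),$$
that is, $3c\le|H|$. Equality holds for $H=\emptyset$, so the maximum in Theorem B is $3+e-3f$.
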